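# The decomposition of elementary band representations in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Topological quantum chemistry rests on the principle that, when an elementary band representation is split by a gap, one of the two parts has no symmetric localized Wannier basis. We determine exactly when this holds for the 230 nonmagnetic space groups. Without spin-orbit coupling it always holds. With spin-orbit coupling, where Bloch bundles are "Quaternionic", it fails for exactly five elementary band representations. These admit eight decompositions in all, and none needs auxiliary bands. We also give counterexamples without time-reversal symmetry.

**Contents.** 1. Introduction. 2. Physical motivation and related literature. 3. Band representations from a topological perspective. 4. The obstructions to a decomposition. 5. Decompositions in cubic crystals. Appendix A. A short reminder of site groups.

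## 1. Introduction

The Bloch bundle of a time-reversal invariant crystal of spin-½ electrons is a "Quaternionic" vector bundle over the Brillouin torus. De Nittis and Gomi [DG1] showed that in dimension $d\leqslant3$ such a bundle is determined, in every rank, by one cohomology class, the FKMM-invariant. In [DG2] they proved that this invariant is also surjective for $d=3$, which corrects [DG1]. Their method classifies bundles up to isomorphism, whereas K-theory does so only after auxiliary bands have been added. This distinction becomes decisive when the space group is taken into account.

**Assumption 1.1 (Nonmagnetic crystal).** The symmetry is generated by a three-dimensional space group $\Gamma$ and by time reversal $\Theta$. The crystal is either *spinless* ($\Theta^2=1$) or *spinful* ($\Theta^2=-1$).

Put orbitals at a point $q\in\mathbb R^3$, transforming in a representation $\rho$ of its stabilizer, and transport them by $\Gamma$. The resulting induced representation is denoted by $q(\rho)$. Finite sums of these are the *band representations* of Zak [Z]. A group of bands has a symmetric, exponentially localized Wannier basis exactly when its equivariant Bloch bundle is isomorphic to a band representation.

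A band representation is *elementary* if no symmetric motion of the orbitals turns it into a direct sum. We call it *decomposable* if it is isomorphic to a direct sum of two non-zero band representations. Precise definitions are in Section 3.1. A central statement of topological quantum chemistry [B, C1, C2] is the following.

> **(P)** *If an elementary band representation is split by a gap into two groups of bands, at least one of them has no symmetric, exponentially localized Wannier basis.*

Equivalently, (P) says that no elementary band representation is decomposable. We show that (P) is false, and we find all its exceptions under Assumption 1.1.

In the conventional cubic cell, let
$$a=(0,0,0),\qquad b=(\tfrac12,\tfrac12,\tfrac12),\qquad c=(\tfrac14,\tfrac14,\tfrac14).$$
Let $\Phi$ be the spin-$\frac32$ quartet of a cubic site group. We write $\Phi^\pm$ to indicate the parity if the group contains the inversion. Let $\Psi$ be the doublet $j_z=\pm\frac32$ of $D_3$. In the standard tables $\Phi$ is $\bar F$ or ${}^1\bar F\,{}^2\bar F$, and $\Psi$ is ${}^1\bar E\,{}^2\bar E$. The point $c$ is the Wyckoff position $8e$ in $Pm\bar3n$, and $8c$ in the other four groups below.

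**Theorem 1.2 (Spinful crystals).** *In a spinful nonmagnetic crystal, an elementary band representation is decomposable if and only if it is one of the five in Table 1.1. The eight isomorphisms listed there are their only decompositions into terms induced from irreducible representations of maximal site groups.*

| Space group | Site group of $c$ | Decomposition | Bands |
|---|---|---|---|
| $Fm\bar3$ (202) | $T$ | $c(\Phi)\simeq x(\Phi^+)\oplus x(\Phi^-)$, $x=a$ or $b$ | $4+4$ |
| $F432$ (209) | $T$ | $c(\Phi)\simeq x(\Phi)\oplus x(\Phi)$, $x=a$ or $b$ | $4+4$ |
| $I432$ (211) | $D_3$ | $c(\Psi)\simeq a(\Phi)\oplus a(\Phi)$ | $4+4$ |
| $Pm\bar3n$ (223) | $D_3$ | $c(\Psi)\simeq a(\Phi^+)\oplus a(\Phi^-)$ | $8+8$ |
| $Fm\bar3m$ (225) | $T_d$ | $c(\Phi)\simeq x(\Phi^+)\oplus x(\Phi^-)$, $x=a$ or $b$ | $4+4$ |

*Table 1.1. The decomposable elementary band representations.*

**Theorem 1.3 (Spinless crystals).** *In a spinless nonmagnetic crystal no elementary band representation is decomposable.*

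According to [C1] there are 1616 spinful and 3141 spinless elementary band representations with time reversal. The two theorems decide (P) for all of them, and the proofs use no computer. The last row of Table 1.1 describes the $j=\frac32$ orbitals on the anion sites of the fluorite structure. All the exceptions are realized by tight-binding models.

**Corollary 1.4.** *On the orbitals of each elementary band representation in Table 1.1 there is a finite-range Hamiltonian, invariant under $\Gamma$ and $\Theta$, with a gap at half filling. Its valence bands and its conduction bands both have symmetric, exponentially localized Wannier bases.*

The principle also fails without time reversal. Let $\Sigma$ be the spin-½ representation and $\Sigma'$ its product with the sign character of $O$. Let $d=(0,\frac14,\frac14)$.

**Theorem 1.5 (Broken time reversal).** *For the group $F432$ without time reversal, the spinless band representation $d(A)$ and the spinful band representation $c(\Sigma)$ are elementary, and*
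$$d(A)\simeq a(A_1)\oplus b(T_2)\oplus c({}^1E),\qquad c(\Sigma)\simeq a(\Sigma)\oplus a(\Sigma').$$

We do not claim a complete list in this case, or for general magnetic groups.

The isomorphisms come from the mechanism behind the injectivity of the FKMM-invariant. Since $\pi_2$ of a compact Lie group vanishes, an isomorphism on the 2-skeleton of the torus always extends. For two suitable symmetry groups the lower obstructions vanish as well. We construct the isomorphisms for these groups and then induce them to the nonmagnetic ones. All other cases are excluded by traces and by mod 2 indices of pairs of projections.

The paper is organized as follows. **Section 2** discusses earlier work. **Section 3** contains the definitions and the topological tools. **Section 4** proves Theorem 1.3 and the "only if" part of Theorem 1.2. **Section 5** constructs the decompositions. **Appendix A** collects the facts that we take from standard tables.

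## 2. Physical motivation and related literature

Elementary band representations were introduced as the indivisible units of band theory [Z, BMZ], and were long expected to be connected [MZ]. Bradlyn et al. [B] found disconnected ones and proposed (P) as a way to locate topological materials from their chemistry alone. An argument for (P) is given in [C1]. The discovery of fragile topology [PWV] showed that one of the two parts can be trivial. The remaining question was whether both can be.

The difficulty is that elementarity is defined by moving orbitals, while a splitting provides only an isomorphism of bundles. Often the little-group representations already forbid a decomposition. They are not complete invariants, however, even among band representations [BMZ, C3].

Hwang et al. [H] enumerated by computer the split elementary band representations that pass this test in the nonmagnetic groups. They found 211 cases. Using invariants of orbital motion with auxiliary bands, which generalize the real-space invariants of [SEB], they diagnosed all but eight cases in five space groups. The principle (P) is restated in [H] without exceptions.

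Shiozaki [S] compared orbital motion with equivalence of bundles. By a spectral sequence argument he showed that their stable versions agree for spinful systems, and that they can differ for spinless ones because of a Chern insulator pump. He also showed that the unstable problem is a different one: in spinless $Fm'm'm'$ two stably equivalent band representations are not isomorphic.

These are the closest earlier works. By [S], our eight decompositions are invisible to the invariants of [H], and the numbers eight and five agree with the count made there. The negative statements of Section 4 are thus anticipated by [H] and [S]; here they receive a direct proof. The existence of the decompositions does not follow from those papers, and we know of no earlier counterexample to (P).

Stable range theorems for equivariant bundles [BM] require large multiplicities. They do not apply here, since some irreducible representations are absent from our fibres. Such absences can protect unstable phases [BD]. Our tools are classical equivariant obstruction theory [Br] and the index of a pair of projections [ASS]. The indices of Section 3.3 adapt the $\mathbb Z_2$ index pairings of [GS] to a symmetry centre or axis.

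## 3. Band representations from a topological perspective

### 3.1. Basic facts about band representations

Let $\Gamma$ be a space group with point group $G$. Pulling back $SU(2)\times\{\pm1\}\to O(3)$ gives a double cover $\tilde\Gamma$, with central element $\mathsf z$ over the identity. The group $\tilde\Gamma$ acts on $\Sigma=\mathbb C^2$ through $SU(2)$. Let $\Gamma^\Theta$ be generated by $\tilde\Gamma$ and an element $\Theta$ that commutes with $\tilde\Gamma$, fixes $\mathbb R^3$ pointwise, and satisfies $\Theta^2=\mathsf z$.

A *symmetry group* is a finite-index subgroup $M\subset\Gamma^\Theta$ containing $\mathsf z$. We write $\Lambda$ for its lattice of translations. In a representation, the elements of $\tilde\Gamma$ act unitarily and the others antiunitarily. The element $\mathsf z$ acts as $+1$ in the spinless case and as $-1$ in the spinful case. Assumption 1.1 means $M=\Gamma^\Theta$. A representation of a site group $P=\Gamma_q$ always means a representation of the stabilizer $M_q$.

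A *band representation* is a Hilbert space $\mathscr E=\bigoplus_xV_x$ with an action of $M$ such that $mV_x=V_{mx}$. Here $x$ runs over finitely many orbits in $\mathbb R^3$ and each $V_x$ is finite-dimensional. It is a finite sum of terms $q(\rho)=\mathrm{Ind}_{M_q}^M\rho$.

An *isomorphism* $\mathscr E\simeq\mathscr F$ is an equivariant unitary $U$ whose blocks $U(x,y)$ decay exponentially in $|x-y|$. Isomorphisms can be restricted to a smaller symmetry group and induced to a larger one.

The Bloch–Floquet transform turns $\mathscr E$ into a twisted equivariant bundle [FM] over $X=\mathrm{Hom}(\Lambda,U(1))$. The stabilizer of $k\in X$ acts on the fibre $\mathscr E_k$ by the *isotropy representation*. The fibre of $q(\rho)$ at $k=0$ is $\mathrm{Ind}_P^G\rho$.

**Lemma 3.1.** *Two band representations are isomorphic if and only if their equivariant bundles are isomorphic.*

*Proof.* One direction is the Fourier transform. For the other, use the orbitals of a unit cell as frames, so that $M$ acts by trigonometric polynomials. Approximate a continuous isomorphism uniformly by a trigonometric polynomial, and average it over the finite group $M/\langle\Lambda,\mathsf z\rangle$. The result is equivariant and invertible. Its unitary polar part is equivariant and real-analytic, so its Fourier coefficients decay exponentially. ∎

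If $K\subset M$ fixes $x$ and $y$, and $\eta$ is a representation of $K$, transitivity of induction gives
$$x(\mathrm{Ind}_K^{M_x}\eta)\simeq y(\mathrm{Ind}_K^{M_y}\eta).\tag{3.1}$$
When $K$ is the pointwise stabilizer of the segment from $x$ to $y$, replacing one side by the other is called a *move*.

**Definition 3.2** (cf. [C1, Section III]). A band representation is *elementary* if no sequence of moves turns it into a sum of two or more non-zero terms $q(\rho)$.

Every band representation can be moved to a sum of terms $q(\rho)$ in which $\Gamma_q$ is a maximal finite subgroup and $\rho$ is irreducible.

### 3.2. The trace invariants

Let $\gamma\in M$ be unitary, with linear part $g$. Let $\Lambda^g$ be the sublattice fixed by $g$, and put
$$t_{\mathscr E}(\gamma):=\sum_{x\in\mathrm{Fix}(\gamma)/\Lambda^g}\mathrm{tr}(\gamma|V_x).$$

**Lemma 3.3.** *Two band representations have the same isotropy representations if and only if they have the same function $t$.*

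*Proof.* Let $k$ be fixed by $g$. The diagonal terms of $\gamma$ on $\mathscr E_k$ come from the sites $x$, taken modulo $\Lambda$, with $\gamma x-x=\lambda\in\Lambda$. Changing the representative $x$ changes $\lambda$ by an element of $(1-g)\Lambda$. Hence
$$\mathrm{tr}(\gamma|\mathscr E_k)=\sum_{\lambda\in\Lambda/(1-g)\Lambda}k(\lambda)\,t_{\mathscr E}(\lambda^{-1}\gamma).$$
The functions $k\mapsto k(\lambda)$ in this sum are distinct characters of the group of fixed momenta. So $t$ and the isotropy characters determine each other.

Finally, a representation $V$ of a group with antiunitary elements is determined by its restriction to the unitary subgroup. Indeed, inducing that restriction back gives $V\oplus V$. ∎

### 3.3. The mod 2 indices

**Lemma 3.4.** *Let $M=\Gamma^\Theta$. Modulo 2, the following additive quantities depend only on the isomorphism class of $\mathscr E$.*

1. *The number $\nu_{q,W}(\mathscr E):=\dim(V_q\otimes\Sigma\otimes W)^{\tilde H}$. Here $H\subset\Gamma$ is a group of rotations fixing $q$, and $W$ is a finite-dimensional unitary representation of $\tilde H$ that commutes with an antiunitary operator.*
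2. *In the spinful case, the number $\nu_\ell(\mathscr E):=\frac12\sum_{x\in\ell/H}\dim V_x$. Here $\ell$ is a line all of whose points have the same stabilizer $P$, equal to $C_2$ or $C_{2v}$, and $H$ is the setwise stabilizer of $\ell$.*

*Proof.* In case (2) put $W=\mathbb C$. An element of $H$ that reversed $\ell$ would fix a point of $\ell$. So $H$ acts on $\ell$ by translations, and $H/P\simeq\mathbb Z$. Let $e$ be a unit vector along $\ell$.

Let $\mathcal H$ be the space of $\tilde H$-invariant functions $x\mapsto\psi(x)\in V_x\otimes\Sigma\otimes W$ that are square-summable modulo $H$. Let $n(x)$ be the unit vector pointing from $q$ to $x$ in case (1), and from the nearest point of $\ell$ to $x$ in case (2). Put $n=0$ at $q$, respectively on $\ell$. With $\sigma$ the Pauli matrices on $\Sigma$, define
$$D:=\sigma\cdot n(x)\ \text{ in case (1)},\qquad D:=\sigma\cdot(e\times n(x))\ \text{ in case (2)}.$$
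Since $\sigma$ transforms as an axial vector, $D$ commutes with $\tilde H$ in both cases. It anticommutes with the tensor product $J$ of the antiunitary operators on the three factors. Its spectrum lies in $\{1,0,-1\}$. Let $\Pi_+,\Pi_0,\Pi_-$ be its spectral projections.

Given an isomorphism $U:\mathscr E\to\mathscr E'$, transport the operator of $\mathscr E'$ to an operator $D'$ on $\mathcal H$. The difference $D-D'$ is compact. Indeed, $U(x,y)$ decays exponentially, and $n(x)-n(y)\to0$ when $|x-y|$ is bounded and $x$ tends to infinity modulo $H$. Therefore each $\Pi_j-\Pi_j'$ is compact.

Let $i_j$ be the Fredholm index of $\Pi_j'\Pi_j:\mathrm{Ran}\,\Pi_j\to\mathrm{Ran}\,\Pi_j'$. The sum of these three maps is a compact perturbation of the identity, so $i_++i_0+i_-=0$. The operator $J$ gives $i_+=i_-$. Hence
$$\dim\ker D-\dim\ker D'=-2i_+.\tag{3.2}$$
In case (1), $\dim\ker D=\nu_{q,W}$. In case (2) with $P=C_{2v}$, each $V_x$ on $\ell$ is a multiple of $\Sigma$, and $\dim\ker D=\nu_\ell$. Both cases follow from (3.2).

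For $P=C_2$ we have $\dim\ker D=2\nu_\ell$, so we must show that $i_+$ is even. Choose an affine coordinate $u$ along $\ell$ such that the shifts $u(hx)-u(x)=:s(h)$ give an isomorphism $H/P\to\mathbb Z$. Define $\mathcal H_\theta$ like $\mathcal H$, but with the condition $h\psi=e^{i\theta s(h)}\psi$.

Multiplication by $e^{i\theta u}$ identifies $\mathcal H_\theta$ with $\mathcal H$. It commutes with $D$ and multiplies $U(x,y)$ by $e^{\pm i\theta(u(x)-u(y))}$. So the projections depend norm-continuously on $\theta$, and $i_+$ is independent of $\theta$.

Write $\det h=(-1)^{\delta s(h)}$ with $\delta\in\{0,1\}$. The operator $\sigma\cdot e$ anticommutes with $D$, $D'$ and $J$, and it maps $\mathcal H_\theta$ to $\mathcal H_{\theta+\delta\pi}$. Also $J^2=1$, and $J$ maps $\mathcal H_\theta$ to $\mathcal H_{-\theta}$. Thus $(\sigma\cdot e)J$ is an antiunitary operator on $\mathcal H_{\delta\pi/2}$ of square $-1$ that commutes with $D$ and $D'$. On this space the kernel and cokernel of $\Pi_+'\Pi_+$ have even dimension. ∎

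### 3.4. Bundles determined by their isotropy representations

Let $I$ denote the inversion at the origin.

**Proposition 3.5.** *Two band representations with the same isotropy representations are isomorphic in each of the following cases.*

1. *$M=\tilde\Gamma$, and $\Gamma$ has point group $O$.*
2. *The crystal is spinful, and $M$ is generated by $I\Theta$ and the double cover of $\Lambda\rtimes O$.*

*Proof.* In both cases $M$ acts on $X$ through $O$, because $I\Theta$ fixes every momentum. Choose an invariant triangulation of $X$ in which the stabilizer of each simplex fixes it pointwise. The stabilizers in $O$ are cyclic for edges, and trivial for triangles and tetrahedra.

We construct an isomorphism $f$ of bundles on one simplex in each orbit, in order of dimension, and transport it by $M$. On the vertices it exists by hypothesis. Over a simplex, the fibrewise isomorphisms commuting with its stabilizer form a trivial bundle. Its fibre is the group $\mathcal K$ of automorphisms of the isotropy representation.

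*Case (2).* The operator $I\Theta$ is antiunitary of square $-1$ on every fibre. On an edge, decompose the fibres into eigenspaces of a generator of the cyclic stabilizer. The operator $I\Theta$ either preserves an eigenspace or exchanges it with another. So $\mathcal K$ is a product of groups $Sp(m)$ and $U(m)$. It is connected, and $f$ extends over the edges. On the remaining simplices $\mathcal K=Sp(m)$. Since $\pi_1(Sp(m))=\pi_2(Sp(m))=0$, the map $f$ extends over $X$.

*Case (1).* On an edge, $\mathcal K$ is the product of the unitary groups of the eigenspaces. So $f$ extends over the edges. For an oriented triangle, take the winding number of $\det f$ along its boundary, computed in trivializations over the triangle. This defines an invariant cocycle, that is, a cellular 2-cocycle on $Y:=X/O$ with integer coefficients.

Along an edge, we may multiply $f$ by a loop in the unitary group of one eigenspace, with any winding number of the determinant. In this way the cocycle can be changed by any coboundary. If $H^2(Y,\mathbb Z)=0$, we can make it vanish. Then $f$ extends over the triangles, and also over the tetrahedra because $\pi_2(U(N))=0$.

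It remains to compute $H^2(Y,\mathbb Z)$. Since $O$ fixes $0\in X$, the map $\pi_1(X)\to\pi_1(Y)$ is onto. Each of the three cubic reciprocal lattices is generated by vectors $v$ of type $(1,0,0)$, $(1,1,0)$ or $(1,1,1)$. Every such $v$ is reversed by a half-turn in $O$. The image in $Y$ of the loop $s\mapsto sv$ therefore runs along a path and back, so it is contractible. Thus $\pi_1(Y)=0$. Moreover $H^2(Y,\mathbb Q)=(\bigwedge^2\mathbb Q^3)^O=0$. The universal coefficient theorem gives $H^2(Y,\mathbb Z)=0$. ∎

## 4. The obstructions to a decomposition

In this section $M=\Gamma^\Theta$. Suppose that an elementary band representation is decomposable. After applying moves we have
$$\mathscr E=q(\rho)\simeq\bigoplus_{i=1}^nq_i(\rho_i),\qquad n\geqslant2,\tag{4.1}$$
where the site groups $P=\Gamma_q$ and $P_i=\Gamma_{q_i}$ are maximal, and $\rho,\rho_i$ are irreducible. We say that a summand *meets* a set if the orbit of $q_i$ does. We use three observations.

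- The *density* $\dim\rho/|P|$ is the rank divided by $|G|$, so it is additive. Every summand has smaller density than $\mathscr E$.
- Let $L:=\mathrm{Fix}(P)$. By maximality every point of $L$ has stabilizer $P$. So a summand that meets $L$ has $\dim\rho_i<\dim\rho$.
- For $\gamma\in\tilde P$, the number $t_{\mathscr E}(\gamma)$ is a non-empty sum of values $\mathrm{tr}\,\rho(h)$, with $h\in\tilde P$ conjugate to $\gamma$. If it is non-zero, some summand meets $\mathrm{Fix}(\gamma)$.

For a subgroup $K\subset G$, we write $P_i\cap K$ for the elements of $P_i$ with linear part in $K$. The facts on representations used below are in Appendix A.

### 4.1. The spinful case

**Lemma 4.1.** *If $\dim\rho=2$ in (4.1), then $\Gamma$ is cubic, $P=D_3$ and $\rho=\Psi$.*

*Proof.* By Kramers degeneracy no summand meets $L$. In particular $P$ is non-trivial. We go through the remaining site groups.

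(a) Let $P=C_s$. The mirror $L$ meets no other mirror, so $G$ preserves its normal direction. An element of $P_i$ that fixes the normal vector fixes a point of $L$, and is therefore trivial. Hence $|P_i|\leqslant2$, and the density of a summand cannot be smaller than that of $\mathscr E$.

(b) Let $P=C_2$ or $C_{2v}$. Then $\nu_L(\mathscr E)=1$, while $\nu_L$ vanishes on every summand. This contradicts Lemma 3.4.

(c) Let $L$ be a line and let $P$ contain a rotation of order 3 or 4. Let $\gamma$ be its lift with positive trace on $\Sigma$. The only conjugates of $\gamma$ in $\tilde P$ are among $\gamma^{\pm1}$. Both have the same trace in $\rho$, equal to $1$, $-2$ or $\pm\sqrt2$. So $t_{\mathscr E}(\gamma)\neq0$, which is impossible.

(d) Let $P$ contain an inversion or a fourfold rotoinversion $\gamma$. Then $\mathrm{Fix}(\gamma)=\{q\}$, and $t_{\mathscr E}(\gamma)$ is $\pm2$ or $\pm\sqrt2$. This is again impossible.

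(e) Let $P$ contain $H=D_2$, or let $P=H=D_3$ and $\rho=\Sigma$. Then $\nu_{q,\mathbb C}(\mathscr E)=\dim(\Sigma\otimes\Sigma)^{\tilde H}=1$, which contradicts Lemma 3.4.

(f) There remain $P=C_{3h}$, $P=D_{3h}$, and $P=D_3$ with $\rho=\Psi$. As in (c), some summand meets the threefold axis $\ell$ through $q$. The pointwise stabilizer of $\ell$ has index 2 in $P$. If $\Gamma$ is not cubic, the site group of every point of $\ell$ preserves $\ell$, so it has order at most $|P|$. This contradicts the density inequality. Thus $\Gamma$ is cubic, which excludes $C_{3h}$ and $D_{3h}$. ∎

**Proposition 4.2.** *In the spinful case, (4.1) is one of the eight decompositions of Table 1.1.*

*Proof.* By Lemma 4.1, $\Gamma$ is cubic, and either $(P,\rho)=(D_3,\Psi)$ or $P$ is cubic and $\rho$ is a quartet. In both cases the fibre $\mathscr E_0$, restricted to the normal subgroup $\tilde T\subset\tilde G$, contains no copy of $\Sigma$.

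The same must hold for each summand. By Frobenius reciprocity, $\rho_i$ and $\Sigma$ have no common constituent on $P_i\cap T$. This excludes $P_i\cap T=1$, $C_2$ and $D_2$. So either $P_i$ is trigonal and $\dim\rho_i=2$, or $P_i$ is cubic and $\dim\rho_i=4$.

Let $\ell$ be a threefold axis through $q$. The lifts of order 6 of threefold rotations have trace $-2$ on $\Psi$ and $-1$ on a quartet. So some summand meets $\ell$. The possible site groups on $\ell$, with the corresponding densities, are as follows.

| Pointwise stabilizer of $\ell$ | Site groups and densities |
|---|---|
| $C_3$ | $C_3$: $\frac23$; $\quad C_{3i},D_3,T$: $\frac13$; $\quad T_h,O$: $\frac16$ |
| $C_{3v}$ | $C_{3v}$: $\frac13$; $\quad D_{3d},T_d$: $\frac16$; $\quad O_h$: $\frac1{12}$ |

Hence either $P\in\{D_3,T\}$ and that summand has site group $T_h$ or $O$, or $P=T_d$ and that summand has site group $O_h$. By Appendix A.2, $\Gamma$ is one of the five groups of Table 1.1 and $q$ is in the orbit of $c$. Moreover, every summand is a quartet at $a$ or $b$, with half the density of $\mathscr E$. So $n=2$.

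In the three centrosymmetric groups, $t_{\mathscr E}$ vanishes on the inversions at $a$ and $b$. The two quartets therefore lie on the same orbit and have opposite parities.

In $F432$, take $H=O$ and let $W=E$ be its two-dimensional real irreducible representation. Then $\nu_{a,E}(a(\Phi))=1$ and $\nu_{a,E}(\mathscr E)=0$, which excludes $a(\Phi)\oplus b(\Phi)$. In $I432$ the points $a$ and $b$ lie on one orbit. ∎

### 4.2. The spinless case

*Proof of Theorem 1.3.* We show that (4.1) is impossible. Representations are now real, and $\dim\rho\leqslant3$.

*Dimension one.* No summand meets $L$, so $P$ is non-trivial. If $L$ is a plane or a line, let $\gamma$ be the reflection or a generator of the rotations in $P$. Then $t_{\mathscr E}(\gamma)$ is a non-zero multiple of $\rho(\gamma)$.

If $L$ is a point and $P$ is not a rotation group, then $P$ contains an element $\gamma$ with $\mathrm{Fix}(\gamma)=L$, and $t_{\mathscr E}(\gamma)=\pm1$. If $P$ is $D_m$, $T$ or $O$, take $H=P$ and $W=\Sigma\otimes\rho$, which gives $\nu_{q,W}(\mathscr E)=1$. Each case is a contradiction.

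*Dimension three.* Here $P$ is cubic. Let $N\subset T$ be the normal four-group. The fibre $\mathscr E_0$ has no $N$-invariant vector, whereas the representations of $P$ of dimension at most two are trivial on $N$. So no summand meets $q$.

If $P$ contains the inversion, its trace is $\pm3$. If $P=T_d$, a fourfold rotoinversion has trace $\pm1$. If $P=T$ or $O$, then $\rho=\mathbb C^3\otimes\chi$ for a real character $\chi$, and $\nu_{q,\Sigma\otimes\chi}(\mathscr E)=1$. Each case is a contradiction.

*Dimension two, with $|P|$ divisible by 3.* A threefold rotation $\gamma\in P$ has $t_{\mathscr E}(\gamma)<0$, so some summand meets its axis $\ell$.

Suppose that $\Gamma$ is not cubic. Then $C_3$ is normal in $G$ and has no invariant vector in $\mathscr E_0$. So every $\rho_i$ has dimension two, and $|P_i|>|P|$. Every site group on $\ell$ contains the pointwise stabilizer of $\ell$ with index at most 2. Hence $P$ is that pointwise stabilizer and is properly contained in another site group, against maximality.

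Suppose that $\Gamma$ is cubic. Then $\mathscr E_0$ has no $T$-invariant vector. If $P$ is trigonal, a one-dimensional summand meeting $L$ would provide one, so no summand meets $L$. But $t_{\mathscr E}(\gamma)\ne0$ excludes $C_3$ and $C_{3v}$, the trace of the inversion excludes $C_{3i}$ and $D_{3d}$, and $\nu_{q,\Sigma}(\mathscr E)=1$ excludes $D_3$.

If $P$ is cubic, then $N$ acts trivially on $\mathscr E_0$. Together with the absence of $T$-invariants, this forces every $P_i$ to be cubic and every $\rho_i$ to have dimension two. So $|P_i|>|P|$. By Appendix A.2 we may take $q=c$ in $Fm\bar3$, $F432$ or $Fm\bar3m$, with all summands at $a$ or $b$. The half-turn about the line $(x,\frac14,\frac14)$ has $t_{\mathscr E}>0$. This line misses the orbits of $a$ and $b$, which is a contradiction.

*Dimension two, with $P$ tetragonal.* Let $r$ be the square of an element of order 4 of $P$, and let $\ell$ be its axis. In $\rho$ the element $r$ has trace $-2$, and any other half-turn has trace 0. So $t_{\mathscr E}(r)<0$.

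We claim that every summand meeting $\ell$ is one-dimensional, at sites in whose group $r$ is a square. This gives $t_{\mathscr E}(r)\geqslant0$, a contradiction.

For $P=C_4$ or $C_{4v}$ the claim is clear, since $\ell=L$.

For $P=C_{4h}$ or $D_{4h}$, the trace $\pm2$ of the inversion forces two one-dimensional summands at $q$. The same holds for $P=D_4$. Indeed, $\nu_{q,\Sigma}$ and $\nu_{q,\Sigma\otimes B_1}$ are both odd on $\mathscr E$, and a character of $D_4$ contributes to only one of them. By density there are no further summands. The fourfold rotation about $\ell$ lies in every site group on $\ell$, which proves the claim.

Finally, let $P=S_4$ or $D_{2d}$. The pointwise stabilizer $K$ of $\ell$ is $C_2$ or $C_{2v}$, and $\rho=\mathrm{Ind}_K^P\eta$ for a real character $\eta$. Since $\mathscr E$ is elementary, $\mathrm{Ind}_K^{\Gamma_x}\eta$ is irreducible for every $x\in\ell$. So $[\Gamma_x:K]\leqslant3$. Index 3 would require $\Gamma_x=T$ and $K=C_{2v}$, which is impossible. For index 2, the group $\Gamma_x$ is tetragonal and $r$ is a square in it. A summand at $x$ has density less than $1/|K|$, so the index is 2 and the summand is one-dimensional. ∎

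## 5. Decompositions in cubic crystals

Let $\Lambda_F$ and $\Lambda_I$ be the face-centred and body-centred lattices containing $\mathbb Z^3$. We use
$$F432=\Lambda_F\rtimes O,\quad Fm\bar3=\Lambda_F\rtimes T_h,\quad Fm\bar3m=\Lambda_F\rtimes O_h,\quad I432=\Lambda_I\rtimes O.$$
The group $P4_232$ consists of the maps $x\mapsto Rx+v$ with either $R\in T$, $v\in\mathbb Z^3$, or $R\in O\setminus T$, $v\in\mathbb Z^3+b$. It has index 2 in $I432$, and also in the group $Pm\bar3n$ obtained by adjoining $I$. In these three groups the site group of $c$ is the same $D_3$. The site group of $a$ is $T$, $O$ and $T_h$, respectively.

### 5.1. A stable relation

In this subsection the crystal is spinful and time reversal is not imposed. We write $\mathscr E\sim\mathscr F$ when the isotropy representations agree.

Let $\zeta=e^{i\pi/3}$. For $P=D_3,T,O$, let $\alpha_P$ be induced from the character $i$ of a lifted half-turn. Let $\beta_P$ be induced from the character $\zeta$ of a lifted threefold rotation of order 6. In the notation of Appendix A.1, Frobenius reciprocity gives
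$$\begin{aligned}
\alpha_{D_3}&=\Sigma\oplus\psi,&\beta_{D_3}&=\Sigma,\\
\alpha_T&=\Sigma\oplus\Xi\oplus\Xi',&\beta_T&=\Sigma\oplus\Xi',\\
\alpha_O&=\Sigma\oplus\Sigma'\oplus\Phi\oplus\Phi,\qquad&\beta_O&=\Sigma\oplus\Sigma'\oplus\Phi.
\end{aligned}\tag{5.1}$$
Replacing $\zeta$ by $\bar\zeta$ exchanges $\Xi$ and $\Xi'$.

**Lemma 5.1.** *In $F432$ one has $c(\Xi)\sim c(\Xi')\sim a(\Phi)$ and $c(\Sigma)\sim a(\Sigma\oplus\Sigma')$. In $P4_232$ one has $c(\psi)\sim a(\Xi)$.*

*Proof.* The threefold rotation about $(1,1,1)$ fixes $a$ and $c$. So $c(\beta)\simeq a(\beta)$ by (3.1).

Two half-turns whose axes meet at a right angle generate a group $D_2$. Inducing either character $\pm i$ from either half-turn gives the unique spinor representation of $D_2$. Hence these characters all induce isomorphic band representations.

In $F432$, the twofold axis $(x,\frac14,\frac14)$ through $c$ meets the twofold axis $(0,y,y)$ through $a$ at a right angle.

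In $P4_232$, consider the three half-turns that send $(x,y,z)$ to
$$(\tfrac12-z,\tfrac12-y,\tfrac12-x),\qquad(1-x,y,-z),\qquad(x,-y,-z).$$
The first fixes $c$ and the last fixes $a$. Consecutive axes meet at right angles, at $(\frac12,\frac14,0)$ and at $(\frac12,0,0)$.

Thus $c(\alpha)\simeq a(\alpha)$ in both groups. Subtracting isotropy characters and using (5.1), for both $\zeta$ and $\bar\zeta$, gives all the assertions. ∎

### 5.2. The "Quaternionic" decompositions

*Proof of Theorem 1.2.* By Proposition 4.2 it remains to construct the isomorphisms and to check that their left-hand sides are elementary.

*The groups $I432$ and $Pm\bar3n$.* The point group of $P4_232$ is $O$. Lemma 5.1 and Proposition 3.5 (1) give $c(\psi)\simeq a(\Xi)$ in this group. Induce this isomorphism to $\Gamma^\Theta$.

At $c$, the character $\psi$ induces $\psi\oplus\bar\psi=\Psi$. At $a$, the representation $\Xi$ induces $\Phi\oplus\Phi$ in $I432$, and $\Phi^+\oplus\Phi^-$ in $Pm\bar3n$. This gives the two required isomorphisms.

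*The group $Fm\bar3m$.* Let $M'\subset\Gamma^\Theta$ consist of the proper elements of $\tilde\Gamma$ and the products of $\Theta$ with the improper ones. It has index 2, its unitary subgroup is the double cover of $F432$, and Proposition 3.5 (2) applies to it.

The quartet $\Phi$ of $T_d$ restricts to $\Xi\oplus\Xi'$ on $\tilde T$. Time reversal exchanges these two subspaces, and so does every improper element of $\tilde T_d$. Hence $M'_c$ preserves the subspace $\Xi$, and inducing this representation from $M'_c$ to $\Gamma^\Theta_c$ gives $\Phi$. At $a$, restrict $\Phi^+$ to $M'_a$. Inducing it back gives $\Phi^+\oplus\Phi^-$.

We now have two band representations $c(\Xi)$ and $a(\Phi^+)$ of $M'$. Both $M'_a$ and $M'_c$ contain antiunitary elements. So the restrictions to the unitary subgroup are $c(\Xi)$ and $a(\Phi)$ of $F432$. By Lemmas 5.1 and 3.3, the two band representations of $M'$ have the same isotropy representations. By Proposition 3.5 (2) they are isomorphic. Induction to $\Gamma^\Theta$ gives
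$$c(\Phi)\simeq a(\Phi^+)\oplus a(\Phi^-).\tag{5.2}$$

*The groups $Fm\bar3$ and $F432$.* These subgroups of $Fm\bar3m$ act transitively on its orbits of $a$ and $c$. Restricting (5.2), with time reversal retained, gives their decompositions with $x=a$.

The translation by $b$ normalizes the three face-centred groups. It preserves the orbit of $c$ and sends $a$ to $b$. This gives the decompositions with $x=b$.

*Elementarity.* In each case $\rho$ is irreducible and $c$ is the only fixed point of its site group $P$. A move would require $\rho$ to be induced from the pointwise stabilizer $K$ of a line through $c$. By Kramers degeneracy, such a representation has dimension at least $2[P:K]$. This is at least 8 for $P=T$ or $T_d$, and at least 4 for $P=D_3$. But $\dim\Phi=4$ and $\dim\Psi=2$. So no move is possible. ∎

*Proof of Corollary 1.4.* Let $U:\mathscr E_1\oplus\mathscr E_2\to\mathscr E$ be one of the isomorphisms, and put $\mathsf H_0=U(-1\oplus1)U^*$. Let $\mathsf H$ be obtained by deleting the blocks $\mathsf H_0(x,y)$ with $|x-y|>R$. It is symmetric, and it tends to $\mathsf H_0$ in norm as $R\to\infty$.

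For large $R$ it is therefore gapped at zero, and the negative spectral projections $Q$ and $Q_0$ satisfy $\|Q-Q_0\|<1$. The unitary
$$Z=\big(1-(Q-Q_0)^2\big)^{-1/2}\big(QQ_0+(1-Q)(1-Q_0)\big)$$
is equivariant, analytic in $k$, and conjugates $Q_0$ to $Q$. The images under $ZU$ of the orbitals of $\mathscr E_1$ and $\mathscr E_2$ are the required Wannier bases. ∎

### 5.3. Decompositions without time reversal

*Proof of Theorem 1.5.* The site groups of $d$ and $c$ are $D_2$ and $T$. Pointwise stabilizers of lines have index at least 2 and 4 in them, respectively. So $d(A)$ and $c(\Sigma)$ admit no move and are elementary. The spinful isomorphism follows from Lemma 5.1 and Proposition 3.5 (1).

For the spinless one we compare traces. Let $\gamma\in\Gamma$ have linear part $g$ and centralizer $C(\gamma)$. Counting cosets gives
$$t_{q(\rho)}(\gamma)=[C(\gamma):\Lambda^g]\cdot\frac1{|P|}\sum_{h}\mathrm{tr}\,\rho(h),$$
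where $h$ runs over the elements of $P$ conjugate to $\gamma$ in $\Gamma$.

The points $a,b,c$ share a threefold axis, and the orbits of $a$ and $b$ share a fourfold axis. The three twofold axes at $d$ pass through the orbits of $a$, $b$ and $c$, respectively. So the elements of the four site groups fall into the types of Table 5.1, and each type lies in one conjugacy class.

| Type | $d(A)$ | $a(A_1)$ | $b(T_2)$ | $c({}^1E)$ |
|---|---|---|---|---|
| identity | $1/4$ | $1/24$ | $1/8$ | $1/12$ |
| threefold rotations | $0$ | $1/3$ | $0$ | $-1/3$ |
| fourfold rotations | $0$ | $1/4$ | $-1/4$ | $0$ |
| their squares | $0$ | $1/8$ | $-1/8$ | $0$ |
| diagonal half-turns at $a$ | $1/4$ | $1/4$ | $0$ | $0$ |
| diagonal half-turns at $b$ | $1/4$ | $0$ | $1/4$ | $0$ |
| half-turns at $c$ | $1/4$ | $0$ | $0$ | $1/4$ |

*Table 5.1. The sums $|P|^{-1}\sum_h\mathrm{tr}\,\rho(h)$ over each type.*

In every row the first entry is the sum of the other three. Lemma 3.3 and Proposition 3.5 (1) complete the proof. ∎

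**Remark 5.2.** A move preserves the parity of the number of orbitals at $d$. So the spinless isomorphism cannot be produced by moves, even with auxiliary bands. It is an instance of the additional equivalences found at the stable level in [S].

## Appendix A. A short reminder of site groups

### A.1. Representations

We use Schoenflies notation and the character tables of [BC]. A site group is *cubic* if it contains $T$.

*Spinless, with time reversal.* The irreducible representations are the real ones, of dimension at most 3. Dimension 3 occurs only for cubic groups. In a two-dimensional one, every threefold rotation has trace $-1$. If there is no threefold rotation, the group is tetragonal and the square of an element of order 4 acts as $-1$. The symbol ${}^1E$ in Theorem 1.5 denotes a non-trivial complex character of $T$.

*Spinful, without time reversal.* The groups $D_2$ and $C_{2v}$ have only the irreducible representation $\Sigma$. For $D_3$, $T$ and $O$, the irreducible representations are as follows. The last column gives the eigenvalues of a fixed lift of order 6 of a threefold rotation.

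| Group | Representation | Eigenvalues |
|---|---|---|
| $D_3,T,O$ | $\Sigma$, and $\Sigma'$ for $O$ | $\zeta,\bar\zeta$ |
| $D_3$ | $\psi$, $\bar\psi$ | $-1$ |
| $T$ | $\Xi$ | $\bar\zeta,-1$ |
| $T$ | $\Xi'\simeq\bar\Xi$ | $\zeta,-1$ |
| $O$ | $\Phi=\mathrm{Ind}_T^O\,\Xi$ | $\zeta,\bar\zeta,-1,-1$ |

A lifted half-turn acts as $\pm i$ on $\psi,\bar\psi$, and has trace 0 on the others.

*Spinful, with time reversal.* All irreducible representations have dimension 2, except the quartets $\Phi$ or $\Phi^\pm$ of the cubic groups. The quartets restrict to $\Xi\oplus\Xi'$ on $\tilde T$, and the doublets of cubic groups restrict to $\Sigma$. The group $D_3$ has the two doublets $\Sigma$ and $\Psi=\psi\oplus\bar\psi$.

For rotation groups $\Sigma\otimes\Sigma=\mathbb C\oplus\mathbb C^3$, where $\mathbb C^3$ is the vector representation. For $O$ one has $\Phi\otimes\Sigma=E\oplus T_1\oplus T_2$.

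### A.2. Wyckoff positions

The following facts are read from the entries for the 36 cubic space groups in [IT].

- Cubic site groups of different orders coexist only in $Fm\bar3$, $F432$ and $Fm\bar3m$. There, $a$ and $b$ have site group $T_h$, $O$ and $O_h$, respectively, and $c$ has site group $T$, $T$ and $T_d$.
- A site group $D_3$ coexists with a site group $O$ or $T_h$ only in $I432$ and $Pm\bar3n$. There, $a$ and $b$ lie on one orbit, with site group $O$ and $T_h$, respectively, and $c$ has site group $D_3$.
- In these five groups, every point whose site group is maximal and of order divisible by 3 lies on the orbit of $a$, $b$ or $c$.
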